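\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Lv}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}

\title[Scale-invariant tangent-point energies]{Compactness and regularity for scale-invariant tangent-point energies: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short, self-contained proofs of the compactness, criticality and regularity theorems of Blatt, Reiter, Schikorra and Vorderobermeier for the scale-invariant tangent-point energies $\mathrm{TP}^{q+2,q}$. The proofs cover every $q>1$, and they show that limits of minimizing sequences are critical and of class $C^{1,\alpha}$ on the whole circle.

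Compactness follows from one elementary inequality for chords. Criticality follows from the invariance of the integrand under similarities. Regularity follows by testing the equation with one explicit field of infinitesimal rotations.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

A knot energy penalizes curves that come close to intersecting themselves, so that minimizing it should select a good representative of a knot class. If the energy is invariant under scaling, a knot can shrink to a point at bounded cost, and finite energy no longer forces the tangent to be continuous. Compactness and regularity then become borderline problems.

For O'Hara's M\"obius energy \cite{OH91}, Freedman, He and Wang \cite{FHW} overcame these problems by means of M\"obius invariance. For other scale-invariant O'Hara energies, Blatt, Reiter and Schikorra \cite{BRS} proved regularity by adapting the theory of fractional harmonic maps \cite{DLR,S15}.

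\subsection*{Tangent-point energies}
These energies go back to Buck and Orloff \cite{BO} and to Gonzalez and Maddocks \cite{GM}. The two-parameter family $\mathrm{TP}^{p,q}$ is due to Blatt and Reiter \cite{BR}. We fix $q>1$, write $\T=\R/\Z$, and consider the scale-invariant member $E=\mathrm{TP}^{q+2,q}$. For $I\subset\T$ set
\[
 E(\gamma;I)=\int_I\int_I
 \frac{|\gamma'(x)\wedge(\gamma(y)-\gamma(x))|^q}{|\gamma(y)-\gamma(x)|^{q+2}}
 \,|\gamma'(x)|^{1-q}|\gamma'(y)|\,dy\,dx,
\]
and $E(\gamma)=E(\gamma;\T)$. Strzelecki and von der Mosel \cite{SvdM} showed that curves of finite energy trace out topological manifolds. The energy spaces of embedded $C^1$-curves were identified in \cite{B13,BR}. For recent work on minimizers among all closed curves see \cite{DD}.

The variational theory of $E$ in knot classes was established by Blatt, Reiter, Schikorra and Vorderobermeier \cite{BRSV}. They proved three main theorems: one on compactness, one on criticality of limits of minimizing sequences, and one on regularity. We know of no other proof of these theorems. Here we reprove all three without using any result of \cite{BRSV}. Statement numbers for that paper refer to its arXiv version of April 2021.

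\subsection*{Main results}

\begin{definition}
An \emph{arclength knot} is an injective Lipschitz map $\gamma:\T\to\R^3$ with $|\gamma'|=1$ a.e. If $E(\gamma)<\infty$, we call $\gamma$ \emph{critical} in an open set $B\subset\T$ if
\[
 \frac{d}{dt}\Big|_{t=0}E(\gamma+t\varphi)=0
 \qquad\text{for all }\varphi\in C_c^\infty(B,\R^3).
\]
\end{definition}

Every closed embedded $C^1$-curve becomes an arclength knot $\gamma$ with $\gamma(0)=0$ after rescaling, reparametrization and translation. None of these operations changes $E$. The first result concerns sequences of bounded energy.

\begin{theorem}[Compactness]\label{th:compact}
Let $q>1$ and $\Lambda,\eps>0$. Let $\gamma_k$ be arclength knots with $\sup_k|\gamma_k(0)|<\infty$ and $E(\gamma_k)\le\Lambda$. After passing to a subsequence, the following holds.
\begin{enumerate}
\item The curves $\gamma_k$ converge uniformly, and weakly in $W^{1+\frac1q,q}(\T,\R^3)$, to a bi-Lipschitz arclength knot $\gamma$. Moreover $\gamma_k'\to\gamma'$ a.e.
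\item $E(\gamma)\le\liminf_k E(\gamma_k)$.
\item There is a set $\Sigma\subset\T$ of at most $\Lambda/\eps$ points such that every $x_0\notin\Sigma$ is the center of an open interval $B$ with
\[
 \sup_k E(\gamma_k;B)<\eps,\qquad
 \sup_k\,[\gamma_k']_{W^{\frac1q,q}(B)}^q\le C(q)\sup_k E(\gamma_k;B).
\]
\end{enumerate}
\end{theorem}

A \emph{knot class} is a class of $C^1$-embeddings $\T\to\R^3$ whose images are equivalent under $C^1$ ambient isotopy. A minimizing sequence may leave its class in the limit. Nevertheless, the limit solves the Euler--Lagrange equation.

\begin{theorem}[Criticality]\label{th:critical}
Let $q>1$ and let $\mathcal K$ be a knot class. Let $\gamma_k\in\mathcal K$ be arclength knots with $\gamma_k(0)=0$ and $E(\gamma_k)\to\inf_{\mathcal K}E$. Then every limit $\gamma$ provided by Theorem~\ref{th:compact} is critical in all of $\T$.
\end{theorem}

The third result is local, and it has no smallness assumption.

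\begin{theorem}[Regularity]\label{th:regular}
For every $q>1$ there is $\alpha=\alpha(q)>0$ with the following property. If an arclength knot $\gamma$ of finite energy is critical in an open interval $B$, then $\gamma\in C^{1,\alpha}_{\rm loc}(B,\R^3)$.
\end{theorem}

Combining the three theorems gives the following.

\begin{corollary}\label{co:main}
After normalization, every minimizing sequence for $E$ in a knot class has a subsequence that converges uniformly to a critical embedding of class $C^{1,\alpha}(\T,\R^3)$.
\end{corollary}

\begin{remark}[Comparison with \cite{BRSV}]
Theorem~\ref{th:compact} contains \cite[Theorem~1.2]{BRSV}, where the limit is placed in $W^{1+s,q}(\T)$ for $s<\frac1q$. Together with Theorem~\ref{th:critical} it contains \cite[Theorem~1.6]{BRSV}, where criticality is obtained outside a finite set.

In \cite[Theorem~1.7]{BRSV} it is assumed that $q\ge2$ and that $\gamma$ is critical in $B(x_0,r)$. It is also assumed that $\gamma$ is a uniform limit of $C^1$-embeddings of constant speed $c$, with bounded total energy and small energy in $B(x_0,r)$. By Theorem~\ref{th:compact}, $\gamma/c$ is then an arclength knot of finite energy. So Theorem~\ref{th:regular} yields the conclusion of that theorem, $\gamma\in C^{1,\alpha}(B(x_0,\frac r2))$.

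Finally, Corollary~\ref{co:main} is \cite[Corollary~1.8]{BRSV} without the exceptional set. The endpoint $s=\frac1q$ and the removal of this set were left open in \cite[Remarks~1.4 and~4.11]{BRSV}. We do not claim that the limit lies in the original knot class.
\end{remark}

\subsection*{Outline and comments on the proofs}
Section~\ref{s:prelim} lists the standard facts that we use.

In Section~\ref{s:compact} we bound the critical Sobolev norm and the bi-Lipschitz constant in terms of the energy. These two bounds replace the gap estimate and the injectivity analysis of \cite{BRSV}. The underlying observation, that a chord transversal to the tangent costs energy, is due to Strzelecki and von der Mosel \cite{SvdM}. Our use of two cones is related to the diamond property of \cite{SSvdM}, and the exponential form of the bi-Lipschitz bound is familiar from the M\"obius energy \cite{FHW}.

In Section~\ref{s:critical} we write the derivative of a variation as $M\gamma'$, where $M(x)$ is an infinitesimal similarity. The first variation then involves only differences of $M$, and it passes to weak limits. This is the device of Shatah \cite{Sh} and Chen \cite{Ch} for maps into spheres; see \cite{MS18} for its fractional version. We need neither a Luckhaus lemma nor an isotopy theory for Sobolev curves.

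In Section~\ref{s:regular} we prove regularity. As in H\'elein's work \cite{He}, and in \cite{S15,MS18,BRSV}, the source of compensation is rotation invariance. We exploit it through a single test function. This is a weighted, vector-valued version of the phase used by Bourgain and Brezis \cite{BB} and Mironescu \cite{Mi} to factorize circle-valued maps; see also \cite{MM}. Its properties follow from Stokes' formula in the half-plane, in the spirit of \cite{LS}. The weight produces a small gain of differentiability, a phenomenon known for nonlocal equations from \cite{KMS,S16,MS23}. This step replaces the Riesz potentials, commutator estimates, tail estimates and decay iteration of \cite{BRSV}.

\subsection*{Notation}
We identify maps on $\T$ with periodic maps on $\R$. For $x,y\in\T$, $|x-y|$ is their distance in $\T$. The symbol $\wedge$ is the cross product, and $u=\gamma'$ throughout. Constants $C$ depend only on $q$. The dependence of constants $K$ is specified where they occur. Both may change from line to line.

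\section{Preliminaries on fractional Sobolev maps}\label{s:prelim}

On $\T\times\R$ we use the measure $d\mu=h^{-2}\,dx\,dh$, and we put $\Omega=\T\times(-\frac12,\frac12)$. For a map $v$ on $\T$ let
\[
 Dv(x,h)=v(x+h)-v(x),\qquad \bar v(x,h)=\int_0^1v(x+\theta h)\,d\theta .
\]
In expressions depending on $(x,h)$, a plain $v$ means $v(x)$. We abbreviate
\[
 [v]_I^q=[v]^q_{W^{\frac1q,q}(I)}=\int_I\int_I\frac{|v(x)-v(y)|^q}{|x-y|^2}\,dx\,dy,
 \qquad [v]=[v]_\T=\|Dv\|_{L^q(\Omega,\mu)} .
\]
A change of variables gives, for $G\ge0$, $\theta\in\R$ and $s\ne0$,
\begin{equation}\label{eq:scale}
 \int_{\T\times\R}G(x+\theta h,sh)\,d\mu=|s|\int_{\T\times\R}G\,d\mu .
\end{equation}
With Minkowski's inequality this implies
\begin{equation}\label{eq:mean}
 \|\bar v-v\|_{L^q(\Omega,\mu)}
 \le\Big\|\int_0^1|Dv(x,\theta h)|\,d\theta\Big\|_{L^q(\Omega,\mu)}\le[v].
\end{equation}

The space $\X=L^\infty\cap W^{\frac1q,q}(\T)$, with norm $\|v\|_\X=\|v\|_{L^\infty}+[v]$, is an algebra. The mollifications $v_j$ of $v\in\X$ are bounded in $\X$, converge to $v$ a.e., and satisfy $[v_j-v]\to0$. We also use two embeddings \cite[Theorems~7.1 and~8.2]{DPV}. The space $W^{\frac1q,q}(\T)$ embeds compactly into $L^q(\T)$. If $I$ is a bounded interval and $\frac1q<s<1$, then $W^{s,q}(I)\subset C^{0,s-\frac1q}(\bar I)$.

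For an arclength knot we write
\[
 m=\bar u=\frac{\gamma(x+h)-\gamma(x)}{h},\qquad A=u\wedge m=u\wedge(m-u).
\]
Let $0<|h|\le\frac12$ and let $J$ be the interval between $x$ and $x+h$. Since $|u|=1$, Jensen's inequality gives the familiar estimate (cf.\ \cite[Lemma~2.1]{B12})
\begin{equation}\label{eq:chord}
 1-|m|^2=\frac12\fint_J\fint_J|u(y)-u(z)|^2\,dy\,dz
 \le\fint_J\fint_J|u(y)-u(z)|\,dy\,dz\le[u]_J .
\end{equation}

\section{Bounded energy gives bi-Lipschitz limits: Proof of Theorem~\ref{th:compact}}\label{s:compact}

The theorem follows from two a priori estimates, neither of which needs small energy.

\begin{theorem}\label{th:apriori}
Let $\gamma$ be an arclength knot of finite energy. If $I=\T$, or if $I$ is an open interval of length at most $\frac12$, then
\begin{equation}\label{eq:sob}
 [u]_I^q\le C\,E(\gamma;I).
\end{equation}
Moreover,
\begin{equation}\label{eq:bilip}
 |a-b|\le 2^{6+CE(\gamma)}\,|\gamma(a)-\gamma(b)|\qquad\text{for all }a,b\in\T .
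\end{equation}
\end{theorem}

\subsection{The cost of a transversal chord}
Call $x$ a \emph{regular point} if $\gamma'(x)$ exists and has length one. Almost every point is regular. For regular $x$ and $y\neq x$ put
\[
 v_x(y)=\frac{\gamma(y)-\gamma(x)}{|\gamma(y)-\gamma(x)|},\qquad
 e(x,y)=\frac{|u(x)\wedge v_x(y)|^q}{|\gamma(y)-\gamma(x)|^2},\qquad
 \mathbf e(x)=\int_\T e(x,y)\,dy .
\]
Thus $E(\gamma;I)=\int_I\int_Ie\le\int_I\mathbf e$, with equality for $I=\T$.

\begin{lemma}\label{la:cone}
If $x$ is regular and $J$ is an arc with endpoints $x$ and $y\ne x$, then
\[
 |u(x)\wedge v_x(y)|^{q+1}\le 3^{q+2}\,|\gamma(y)-\gamma(x)|\int_Je(x,z)\,dz .
\]
\end{lemma}

\begin{proof}
Let $\kappa=|u(x)\wedge v_x(y)|$ and $\varrho=|\gamma(y)-\gamma(x)|$. Since $J$ has length at least $\varrho$, it contains a subarc of length $\kappa\varrho/2$ that ends at $y$. For $z$ in this subarc,
\[
 |u(x)\wedge(\gamma(z)-\gamma(x))|\ge\kappa\varrho/2,\qquad
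 |\gamma(z)-\gamma(x)|\le3\varrho/2 .
\]
Hence the integral is at least $(\kappa\varrho/2)^{q+1}(3\varrho/2)^{-q-2}\ge3^{-q-2}\kappa^{q+1}/\varrho$.
\end{proof}

\subsection{The Sobolev estimate}

\begin{proof}[Proof of \eqref{eq:sob}]
Let $g=m/|m|$. Fix a regular $x\in I$, and let $(0,h_1)$ be the set of $h\in(0,\frac12)$ with $x+h\in I$. The function $h\mapsto u(x)\cdot g(x,h)$ is continuous on this interval and tends to $1$ as $h\to0$. Let $h_0$ be its first zero, or $h_0=h_1$ if there is none.

For $h<h_0$ the angle between $u(x)$ and $g$ is acute. Therefore
\[
 \frac{|u(x)-g|^q}{h^2}\le\frac{2^{q/2}|u(x)\wedge g|^q}{h^2}\le2^{q/2}e(x,x+h).
\]
If $h_0<h_1$, then the chord to $x+h_0$ is orthogonal to $u(x)$ and has length at most $h_0$. So Lemma~\ref{la:cone} gives
\[
 \int_{h_0}^{h_1}\frac{|u(x)-g|^q}{h^2}\,dh\le\frac{2^q}{h_0}
 \le C\int_0^{h_0}e(x,x+h)\,dh .
\]
The same argument applies to negative $h$. Integrating in $x$, we obtain
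\[
 \int_{\Omega\cap\{x,\,x+h\in I\}}|u(x)-g(x,h)|^q\,d\mu\le C\,E(\gamma;I).
\]
Since $g(x+h,-h)=g(x,h)$, the same bound holds with $u(x+h)$ in place of $u(x)$. The triangle inequality now gives \eqref{eq:sob}.
\end{proof}

\subsection{The bi-Lipschitz estimate}
We will use twice that, for nonzero vectors $\xi,\xi'$,
\begin{equation}\label{eq:unit}
 \Big|\frac{\xi}{|\xi|}-\frac{\xi'}{|\xi'|}\Big|\le\frac{2|\xi-\xi'|}{|\xi|}.
\end{equation}

\begin{proof}[Proof of \eqref{eq:bilip}]
Let $a\neq b$. Let $\delta=\delta(q)>0$ be small, as specified below, and put $N=\lfloor E(\gamma)/\delta\rfloor+1$.

\smallskip\noindent\emph{Step 1: Two good points.}
For $s=2^{-j}|a-b|$, $j=1,\dots,N$, the sets $\{s<|x-a|<2s\}$ are disjoint. Hence the integral of $\mathbf e$ over one of them is less than $\delta$. Fix this $s$, and let $J_1=(a-2s,a-s)$ and $J_2=(a+s,a+2s)$.

If $\delta$ is small, \eqref{eq:sob} and \eqref{eq:chord} give $|\gamma(x)-\gamma(y)|\ge\frac12|x-y|$ for $x,y\in J_i$. So the set of $x\in J_i$ with $|\gamma(x)-\gamma(a)|<s/8$ has diameter at most $s/2$, and its complement in $J_i$ has measure at least $s/2$. We can therefore choose regular points $x_i\in J_i$ with
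\begin{equation}\label{eq:good}
 |\gamma(x_i)-\gamma(a)|\ge s/8,\qquad \mathbf e(x_i)\le2\delta/s\qquad(i=1,2).
\end{equation}
These two points separate $a$ from $b$ in $\T$, and $|\gamma(x_1)-\gamma(x_2)|\le4s$. Write $v_i=v_{x_i}$.

\smallskip\noindent\emph{Step 2: $|v_1\cdot v_2|\ge\frac12$ on $\T\setminus\{x_1,x_2\}$.}
If $|\gamma(y)-\gamma(x_1)|\ge8s$, then $|v_1(y)-v_2(y)|\le1$ by \eqref{eq:unit}, and the claim follows.

Otherwise $|\gamma(y)-\gamma(x_i)|\le12s$ for $i=1,2$. By Lemma~\ref{la:cone} and \eqref{eq:good}, every chord from $\gamma(x_i)$ of length at most $12s$ makes an angle of at most $\pi/12$ with the line $\R u(x_i)$, provided $\delta$ is small. Consider the five lines spanned by
\[
 v_1(y),\quad u(x_1),\quad\gamma(x_2)-\gamma(x_1),\quad u(x_2),\quad v_2(y).
\]
Consecutive lines make angles of at most $\pi/12$. So the first and the last make an angle of at most $\pi/3$, as claimed.

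\smallskip\noindent\emph{Step 3: A change of sign.}
The function $v_1\cdot v_2$ is continuous on each of the two arcs of $\T\setminus\{x_1,x_2\}$, so by Step~2 it has a constant sign on each. At $x_1$ the map $v_2$ is continuous, whereas $v_1$ jumps from $-u(x_1)$ to $u(x_1)$. Thus the two signs are opposite. By Step~2, \eqref{eq:unit} and \eqref{eq:good},
\[
 1\le|(v_1\cdot v_2)(a)-(v_1\cdot v_2)(b)|\le\sum_{i=1}^2|v_i(a)-v_i(b)|
 \le\frac{32}{s}\,|\gamma(a)-\gamma(b)| .
\]
Since $s\ge2^{-N}|a-b|$, this proves \eqref{eq:bilip}.
\end{proof}

\subsection{Passing to the limit}

\begin{proof}[Proof of Theorem~\ref{th:compact}]
By \eqref{eq:sob} the sequence is bounded in $W^{1+\frac1q,q}(\T)$. So a subsequence converges weakly in this space and uniformly to some $\gamma$, with $\gamma_k'\to\gamma'$ a.e. Hence $|\gamma'|=1$ a.e. By \eqref{eq:bilip} the curves $\gamma_k$ are uniformly bi-Lipschitz, so $\gamma$ is bi-Lipschitz. This proves (1), and (2) follows from Fatou's lemma.

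For (3), pass to a further subsequence along which the measures $\nu_k=\mathbf e_k\,dx$ converge weakly to a measure $\nu$. Its mass is at most $\Lambda$, so $\Sigma=\{x:\nu(\{x\})\ge\eps\}$ has at most $\Lambda/\eps$ points. If $x_0\notin\Sigma$, then $\nu(\bar B)<\eps'<\eps$ for some $\eps'$ and some short interval $B$ centered at $x_0$. Hence $\nu_k(B)<\eps'$ for all large $k$. After shrinking $B$, this holds for all $k$. We conclude from $E(\gamma_k;B)\le\nu_k(B)$ and \eqref{eq:sob}.
\end{proof}

\section{Minimizing sequences have critical limits: Proof of Theorem~\ref{th:critical}}\label{s:critical}

\subsection{The first variation}
Every bi-Lipschitz curve, whatever its speed, satisfies
\[
 E(\gamma)=\int_\Omega F\big(u(x),u(x+h),\bar u\big)\,d\mu,\qquad
 F(a,b,m)=\frac{|a\wedge m|^q}{|m|^{q+2}}\,|a|^{1-q}|b| .
\]
The function $F$ is $C^1$ on $(\R^3\setminus\{0\})^3$. For an arclength knot $\gamma$ of finite energy and an $\R^3$-valued $\psi\in\X$ define
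\[
 \Lv_\gamma(\psi)=\int_\Omega\frac{d}{dt}\Big|_{t=0}
 F\big(u(x)+t\psi(x),\,u(x+h)+t\psi(x+h),\,m+t\bar\psi\big)\,d\mu .
\]
This expression is linear in $\psi$. We do not require $\psi$ to have mean zero.

\begin{lemma}\label{la:variation}
Let $\gamma$ be an arclength knot with $E(\gamma)\le\Lambda$, and let $\|\psi\|_\X\le\Lambda$. There are $t_0,K>0$, depending only on $q$ and $\Lambda$, such that:
\begin{enumerate}
\item $|\Lv_\gamma(\psi)|\le K$.
\item $\Lv_\gamma(\psi_j)\to\Lv_\gamma(\psi)$ for the mollifications $\psi_j$ of $\psi$.
\item If $\psi=\varphi'$ for a Lipschitz map $\varphi:\T\to\R^3$ and $|t|\le t_0$, then $\gamma+t\varphi$ is bi-Lipschitz and
\[
 |E(\gamma+t\varphi)-E(\gamma)-t\Lv_\gamma(\psi)|\le K|t|^{\min\{q,2\}} .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:bilip} we can choose $t_0\le1$ so that, for $|t|\le t_0$, the three arguments of $F$ above stay uniformly away from zero on $\Omega$. In the situation of (3), this shows that $\gamma+t\varphi$ is bi-Lipschitz. The value of $F$ at these arguments is $|Z_t|^q$, where
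\[
 Z_t=\kappa_t\,(u+t\psi)\wedge\big(m-u+t(\bar\psi-\psi)\big),
\]
and the scalar $\kappa_t$ and its first two $t$-derivatives are bounded by $K$. Hence
\[
 |Z_t|+|\partial_tZ_t|+|\partial_t^2Z_t|\le KG,\qquad G=|m-u|+|\bar\psi-\psi| .
\]
By \eqref{eq:mean} and \eqref{eq:sob}, $\int_\Omega G^q\,d\mu\le K$. The derivative $\partial_t|Z_t|^q=q|Z_t|^{q-2}Z_t\cdot\partial_tZ_t$ is bounded by $KG^q$. It differs from its value at $t=0$ by at most $KG^q|t|^{\min\{q-1,1\}}$. Integration gives (1) and (3).

In (2) the integrands converge a.e. By \eqref{eq:mean}, their majorants $KG_j^q$ converge a.e.\ and in $L^1(\Omega,\mu)$. So the generalized dominated convergence theorem applies.
\end{proof}

By an \emph{infinitesimal similarity} we mean a linear map $M\xi=\lambda\xi+\phi\wedge\xi$ with $\lambda\in\R$ and $\phi\in\R^3$.

\begin{lemma}\label{la:noether}
Let $\gamma$ be an arclength knot of finite energy. Let $M$ be a field of infinitesimal similarities with $\lambda,\phi\in\X$. Then
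\begin{equation}\label{eq:noether}
 \Lv_\gamma(Mu)=\int_\Omega\big(P\cdot n+Q\,D\lambda\big)\,d\mu,\qquad
 n=\int_0^1DM(x,\theta h)\,u(x+\theta h)\,d\theta,
\end{equation}
where $Q=|A|^q/|m|^{q+2}$ and the vector $P$ is defined by
\begin{equation}\label{eq:P}
 P\cdot\xi=q\,\frac{|A|^{q-2}A\cdot(u\wedge\xi)}{|m|^{q+2}}
 -(q+2)\,\frac{|A|^q\,m\cdot\xi}{|m|^{q+4}} .
\end{equation}
In particular, $|P|+Q\le C|m|^{-q-3}|A|^{q-1}$.
\end{lemma}

\begin{proof}
Fix $(x,h)$, and let $a=u(x)$ and $b=u(x+h)$. We must differentiate $F$ at $(a,b,m)$ in the direction
\[
 \big(M(x)a,\,M(x)b,\,M(x)m\big)+\big(0,\,DM(x,h)\,b,\,n\big).
\]
The function $F$ is unchanged when the same rotation or dilation is applied to all three arguments. So the first summand contributes nothing. For the second, note that $\partial_mF=P$, that $\partial_bF=Q\,b$, and that $b\cdot DM(x,h)\,b=D\lambda$. The last assertion follows from $|A|\le|m|\le1$.
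\end{proof}

\subsection{Proof of Theorem~\ref{th:critical}}
The class $\mathcal K$ contains smooth curves, so the infimum is finite and we may assume that $E(\gamma_k)$ is bounded. Write $u_k=\gamma_k'$ and fix $\varphi\in C^\infty(\T,\R^3)$. Since $|u|=1$,
\[
 \varphi'=Mu\qquad\text{with}\quad\lambda=u\cdot\varphi'\in\X,\quad\phi=u\wedge\varphi'\in\X .
\]
Let $M_k$, with components $\lambda_k$ and $\phi_k$, be the mollification of $M$ at scale $1/k$. We show that $\Lv_{\gamma_k}(M_ku_k)$ converges both to $0$ and to $\Lv_\gamma(\varphi')$. By Lemma~\ref{la:variation}(3), this proves the theorem.

\smallskip\noindent\emph{Step 1: Convergence to $0$.}
Put $c_k=\int_\T M_ku_k$. Then $c_k\to\int_\T\varphi'=0$. Choose $\varphi_k\in C^1(\T,\R^3)$ with $\varphi_k'=M_ku_k-c_k$. By \eqref{eq:sob} the maps $\varphi_k'$ are bounded in $\X$. So Lemma~\ref{la:variation} applies with $t_0$ and $K$ independent of $k$. In particular, $\gamma_{k,t}=\gamma_k+t\varphi_k$ is a $C^1$-embedding for $|t|\le t_0$.

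These embeddings lie in $\mathcal K$. Indeed, for fixed $k$ and $t$, the map $\varphi_k\circ\gamma_{k,t}^{-1}$ is $C^1$ on a compact $C^1$-submanifold, so it extends to a field $X\in C_c^1(\R^3,\R^3)$. For small $|\tau|$ the maps $\mathrm{id}+\tau X$ are diffeomorphisms of $\R^3$ that carry $\gamma_{k,t}$ to $\gamma_{k,t+\tau}$. Thus the knot class of $\gamma_{k,t}$ is locally constant in $t$, and hence constant.

Consequently, for $|t|\le t_0$,
\[
 \inf_{\mathcal K}E-E(\gamma_k)\le E(\gamma_{k,t})-E(\gamma_k)
 \le t\Lv_{\gamma_k}(\varphi_k')+K|t|^{\min\{q,2\}} .
\]
Let $k\to\infty$, and then let $t\to0$ from both sides. We find $\Lv_{\gamma_k}(\varphi_k')\to0$. Moreover $|\Lv_{\gamma_k}(c_k)|\le K|c_k|\to0$ by Lemma~\ref{la:variation}(1) and linearity. Hence $\Lv_{\gamma_k}(M_ku_k)\to0$.

\smallskip\noindent\emph{Step 2: Convergence to $\Lv_\gamma(\varphi')$.}
We apply \eqref{eq:noether} to $\gamma_k$ and $M_k$. The coefficients $P_k,Q_k$ converge a.e.\ to $P,Q$. They are bounded in $L^{q/(q-1)}(\Omega,\mu)$, by \eqref{eq:bilip} and because $\int_\Omega|A_k|^q\,d\mu\le E(\gamma_k)$. So they converge weakly in that space.

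On the other hand, $D\lambda_k\to D\lambda$ strongly in $L^q(\Omega,\mu)$, and
\[
 |n_k-n|\le\int_0^1|D(M_k-M)(x,\theta h)|\,d\theta
 +\int_0^1|DM(x,\theta h)|\,|u_k-u|(x+\theta h)\,d\theta .
\]
By \eqref{eq:mean}, the first term tends to zero in $L^q(\Omega,\mu)$. So does the second, by \eqref{eq:mean} and dominated convergence. Therefore $\Lv_{\gamma_k}(M_ku_k)\to\Lv_\gamma(Mu)=\Lv_\gamma(\varphi')$. \qed

\section{Critical knots have H\"older tangents: Proof of Theorem~\ref{th:regular}}\label{s:regular}

Let $\gamma$ and $B$ be as in the theorem. We may assume that $B$ has length less than $\frac12$. Our goal is the following gain of differentiability.

\begin{proposition}\label{pr:gain}
There is $\beta=\beta(q)\in(0,q-1)$ such that every $x_0\in B$ has a neighborhood on which $u$ belongs to $W^{\frac{1+\beta}q,q}$.
\end{proposition}

By the embedding recalled in Section~\ref{s:prelim}, this proves Theorem~\ref{th:regular} with $\alpha=\beta/q$.

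The idea is to use \eqref{eq:noether} with $\lambda=0$. We construct $\phi$ so that $n$ is close to $w\,(m-u)$, where the weight $w$ grows like $|h|^{-\beta}$ near $x_0$. Then $P\cdot n$ controls $w|A|^q$, up to errors that can be absorbed.

\subsection{The equation and the weight}
Fix $x_0\in B$ and set
\[
 \sigma=\tfrac15\min\{\tfrac1q,\,1-\tfrac1q\}.
\]
We will choose, in this order, an exponent $\beta\in(0,\sigma]$, a radius $r$, and a truncation parameter $\rho\in(0,r)$. As always, $C$ depends only on $q$. In this section $K$ may depend on $q,\gamma,B,\beta,r$, but \emph{not on $\rho$}.

\smallskip\noindent\emph{The equation.}
Fix $\chi\in C_c^\infty(B)$ with $\int\chi=1$. If $\psi\in C_c^\infty(B,\R^3)$, then $\psi-\chi\int\psi$ is the derivative of a map in $C_c^\infty(B,\R^3)$, so $\Lv_\gamma$ vanishes on it. Hence $|\Lv_\gamma(\psi)|\le K|\int\psi|$. By Lemma~\ref{la:variation}(2), this inequality extends to all $\psi\in\X$ with compact support in $B$. Take $\psi=\phi\wedge u$, where $\phi$ is Lipschitz with compact support in $B$. Lemma~\ref{la:noether} gives
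\begin{equation}\label{eq:EL}
 \Big|\int_\Omega P\cdot n\,d\mu\Big|\le K\|\phi\|_{L^1},\qquad
 n=\int_0^1D\phi(x,\theta h)\wedge u(x+\theta h)\,d\theta .
\end{equation}

\smallskip\noindent\emph{An extension of $u$.}
Fix $\eta\in C_c^\infty((-1,1))$ with $\eta\ge0$ and $\int\eta=1$. For $t>0$ and $h\neq0$ define
\[
 U(x,t)=\int\eta(\theta)\,u(x+\theta t)\,d\theta,\qquad
 f(x,h)=|h|\,\big(|\partial_xU|+|\partial_tU|\big)(x,|h|).
\]
Then $|U|\le1$, and $U(x,t)\to u(x)$ as $t\to0$ at every Lebesgue point. The quantities $t\partial_xU$ and $t\partial_tU$ are integrals of $u(x+\theta t)$ against the kernels $-\eta'$ and $-(\theta\eta)'$. Both kernels have mean zero. Hence
\begin{equation}\label{eq:f}
 f(x,h)\le C\int_{-1}^1|Du(x,\theta h)|\,d\theta ,
\end{equation}
and also $f(x,h)\le C\fint_J\fint_J|u(y)-u(z)|\,dy\,dz$ with $J=(x-|h|,x+|h|)$.

By \eqref{eq:sob}, $Du\in L^q(\T\times\R,\mu)$. So $f$ is bounded and lies in $L^q(\T\times\R,\mu)$. Moreover, $[u]_J\to0$ uniformly as the length of $J$ tends to zero. In view of \eqref{eq:chord}, we can therefore choose $r<\frac14$ such that $[x_0-r,x_0+r]\subset B$ and
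\begin{equation}\label{eq:small}
 f\le\beta\quad\text{and}\quad|m|\ge\tfrac12\qquad\text{for }0<|h|\le r .
\end{equation}

\smallskip\noindent\emph{The weight.}
Let $\zeta(x)=\max\{r-|x-x_0|,0\}$ and define
\[
 W(x,h)=\Big(\max\Big\{1,\ \min\Big\{\frac{\zeta(x)}{|h|},\frac{|h|}{\rho}\Big\}\Big\}\Big)^{\beta},
 \qquad w=W-1 .
\]
The function $w$ is bounded, Lipschitz and even in $h$. It vanishes unless $\rho<|h|<\zeta(x)$. From the definition we read off
\begin{equation}\label{eq:slow}
 |h\,\partial_xW|\le\beta W,\qquad|h\,\partial_hW|\le\beta W .
\end{equation}
Write $\langle s\rangle=\max\{|s|,1/|s|\}$. Integrating \eqref{eq:slow} first horizontally and then vertically, we get
\begin{equation}\label{eq:harnack}
 (3\langle s\rangle)^{-\beta}\le\frac{W(x+\theta h,sh)}{W(x,h)}\le(3\langle s\rangle)^{\beta}
 \qquad(|\theta|\le1,\ s\ne0).
\end{equation}

For $p\geq1$ let $\|\cdot\|_p$ denote the norm of $L^p(\T\times\R,W\,d\mu)$. By \eqref{eq:scale} and \eqref{eq:harnack},
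\begin{equation}\label{eq:wscale}
 \|G(x+\theta h,sh)\|_p\le3\,|s|^{1/p}\langle s\rangle^{\sigma}\,\|G\|_p
 \qquad(|\theta|\le1,\ s\ne0).
\end{equation}
In particular, \eqref{eq:f} and Minkowski's inequality give
\begin{equation}\label{eq:fDu}
 \|f\|_q\le C\|Du\|_q .
\end{equation}
The right-hand side is finite because $W$ is bounded.

\subsection{The test function}
Define
\[
 \phi(x)=-\int_0^\infty w(x,t)\,U(x,t)\wedge\partial_tU(x,t)\,dt .
\]
Only $\rho<t<\zeta(x)$ contributes. So $\phi$ is Lipschitz and supported in $[x_0-r,x_0+r]$, and it is admissible in \eqref{eq:EL}. For $t<r$ we have $w\le(r/t)^\beta$. Since $\beta<1/q$, H\"older's inequality yields
\begin{equation}\label{eq:L1}
 \|\phi\|_{L^1}\le\int_{\{0<h<r\}}f\,h^{1-\beta}\,d\mu\le K .
\end{equation}

\begin{lemma}\label{la:test}
There is a function $R\ge0$ on $\T\times\R$ such that, almost everywhere,
\begin{gather}
 \int_0^1|Du(x,\theta h)|^2\,d\theta\le R,\label{eq:Ra}\\
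 |n-w\,(m-u)|\le C\,WR,\label{eq:Rb}
\end{gather}
and such that
\begin{equation}\label{eq:Rc}
 \|R\|_q\le C\beta\,\|Du\|_q+K .
\end{equation}
\end{lemma}

\begin{proof}
For $0\le\theta\le1$ define
\begin{align*}
 \ell_\theta(x,h)&=\int_0^1\big(f(x,sh)+f(x+\theta h,sh)\big)\frac{ds}{s^{1+\sigma}}
 +\int_0^1f(x+\tau h,h)\,d\tau,\\
 S(x,h)&=\int_0^1\int_1^\infty(\beta f+f^2)(x+\tau h,sh)\,\frac{ds}{s^{2-\sigma}}\,d\tau,
\end{align*}
and set $R=S+\int_0^1(\beta\ell_\theta+\ell_\theta^2)\,d\theta$.

\smallskip\noindent\emph{Step 1: The norm of $R$.}
Our choice of $\sigma$ ensures that $2\sigma<\frac1{2q}$ and $2\sigma+\frac1q<1$. Hence, for $p\in\{q,2q\}$,
\[
 \int_0^1s^{\frac1p-2\sigma-1}\,ds\le C,\qquad\int_1^\infty s^{\frac1q+2\sigma-2}\,ds\le C .
\]
By Minkowski's inequality and \eqref{eq:wscale}, it follows that
\[
 \|\ell_\theta\|_p\le C\|f\|_p,\qquad\|S\|_q\le C\|\beta f+f^2\|_q .
\]
Since $\|\ell_\theta^2\|_q=\|\ell_\theta\|_{2q}^2\le C\|f^2\|_q$, we obtain $\|R\|_q\le C\beta\|f\|_q+C\|f^2\|_q$.

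On $\{|h|\le r\}$ we have $f^2\le\beta f$ by \eqref{eq:small}. The set $\{|h|>r\}$ has finite $\mu$-measure, and there $W=1$ and $f\le C$. Thus $\|f^2\|_q\le\beta\|f\|_q+K$. Now \eqref{eq:Rc} follows from \eqref{eq:fDu}.

\smallskip\noindent\emph{Step 2: Integration along a path.}
Fix $x,h,\theta$ such that $x$ and $z=x+\theta h$ are Lebesgue points of $u$ and $\ell_\theta(x,h)<\infty$. Put $H=|h|$, $W_0=W(x,h)$ and $w_0=w(x,h)$. Let $\Gamma$ be the polygonal path
\[
 (x,0)\to(x,H)\to(z,H)\to(z,0)
\]
in the upper half-plane. By the definition of $f$,
\[
 \int_\Gamma|dU|\le\int_\Gamma(H/t)^\sigma\,|dU|\le\ell_\theta .
\]
So $|U-u(x)|\le\ell_\theta$ along $\Gamma$, and $|u(z)-u(x)|\le\ell_\theta$. This proves \eqref{eq:Ra}.

By \eqref{eq:harnack} and the convexity of $a\mapsto(3H/t)^a$, we have along $\Gamma$
\[
 |w-w_0|\le W_0\big((3H/t)^\beta-1\big)\le\frac\beta\sigma\,W_0\,(3H/t)^\sigma .
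\]
Consider the $\R^3$-valued one-form $\omega=w\,U\wedge dU$, and write
\[
 \omega=w_0\,u(x)\wedge dU+w_0\,(U-u(x))\wedge dU+(w-w_0)\,U\wedge dU .
\]
The first term integrates to $w_0\,u(x)\wedge u(z)$. Estimating the other two gives
\begin{equation}\label{eq:path}
 \Big|\int_\Gamma\omega-w_0\,u(x)\wedge u(z)\Big|\le C\,W_0\,(\ell_\theta^2+\beta\ell_\theta).
\end{equation}

\smallskip\noindent\emph{Step 3: Stokes' formula.}
Write $\omega=\omega_1\,dx+\omega_2\,dt$. Then $\phi=-\int_0^\infty\omega_2\,dt$, and $\omega$ vanishes for $t\ge r$. Therefore
\[
 \phi(z)-\phi(x)-\int_\Gamma\omega
 =\int_x^z\int_H^\infty(\partial_t\omega_1-\partial_x\omega_2)(y,t)\,dt\,dy .
\]
The second derivatives of $U$ cancel in the integrand, which equals
\[
 \partial_tw\;U\wedge\partial_xU-\partial_xw\;U\wedge\partial_tU+2w\,\partial_tU\wedge\partial_xU .
\]
By \eqref{eq:slow} its modulus is at most $W(\beta f+f^2)/t^2$. Substituting $y=x+\tau h$ and $t=sH$, and using \eqref{eq:harnack}, we bound the double integral by $3W_0S$. Together with \eqref{eq:path} this gives
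\[
 |\phi(z)-\phi(x)-w_0\,u(x)\wedge u(z)|\le C\,W_0\,(S+\beta\ell_\theta+\ell_\theta^2).
\]
Finally, because $|u|=1$,
\[
 (u(x)\wedge u(z))\wedge u(z)=u(z)-u(x)-\tfrac12|u(z)-u(x)|^2\,u(z).
\]
Taking the cross product with $u(z)$ in the preceding estimate, we conclude that
\[
 |(\phi(z)-\phi(x))\wedge u(z)-w_0\,(u(z)-u(x))|\le C\,W_0\,(S+\beta\ell_\theta+\ell_\theta^2).
\]
Integration over $\theta\in(0,1)$ proves \eqref{eq:Rb}.
\end{proof}

\subsection{Proof of Proposition~\ref{pr:gain}}
We bound $A$ by $R$ using the equation, then bound $Du$ by $A$ and $R$, and finally absorb.

\smallskip\noindent\emph{Step 1: The equation controls $A$.}
On $\{r<|h|<\frac12\}$ we have $|P|\le K$ by \eqref{eq:bilip}, and $|n|\le|\phi|+\overline{|\phi|}$. So this region contributes at most $K\|\phi\|_{L^1}$ to the integral in \eqref{eq:EL}. By \eqref{eq:L1},
\begin{equation}\label{eq:near}
 \int_{\{|h|\le r\}}P\cdot n\,d\mu\le K .
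\end{equation}

For $|h|\le r$ we have $\frac12\le|m|\le1$, and hence $|P|\le C|A|^{q-1}$. Recall that $u\wedge(m-u)=A$, so that $|A|\le|m-u|$. Also $|m-u|^2\le R$ by \eqref{eq:Ra}. Thus \eqref{eq:P} gives
\[
 P\cdot(m-u)\ge|A|^q-C|A|^q|m-u|\ge|A|^q-C|A|^{q-1}R .
\]
With \eqref{eq:Rb} we obtain
\[
 P\cdot n\ge w\,|A|^q-C\,W|A|^{q-1}R\qquad\text{for }|h|\le r .
\]
Insert this into \eqref{eq:near}. Since $W=w+1$, since $w=0$ for $|h|>r$, and since $\int_{\T\times\R}|A|^q\,d\mu\le K$, H\"older's inequality yields
\[
 \|A\|_q^q\le C\|A\|_q^{q-1}\|R\|_q+K .
\]
All these norms are finite, so
\begin{equation}\label{eq:AR}
 \|A\|_q\le C\|R\|_q+K .
\end{equation}

\smallskip\noindent\emph{Step 2: $A$ controls $Du$.}
The component of $m-u$ orthogonal to $u$ has length $|A|$. The component along $u$ has length
\[
 1-u\cdot m=\frac12\int_0^1|Du(x,\theta h)|^2\,d\theta\le R .
\]
Hence $|m-u|\le|A|+R$. Since $m(x+h,-h)=m(x,h)$, we also have
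\[
 |Du(x,h)|\le|m-u|(x,h)+|m-u|(x+h,-h).
\]
So \eqref{eq:wscale} gives $\|Du\|_q\le C\|A\|_q+C\|R\|_q$.

\smallskip\noindent\emph{Step 3: Absorption.}
By Step~2, \eqref{eq:AR} and \eqref{eq:Rc},
\[
 \|Du\|_q\le C\beta\,\|Du\|_q+K .
\]
The constant $C$ depends only on $q$. So we can fix $\beta=\beta(q)\in(0,\sigma]$ with $C\beta\le\frac12$; note that $\sigma<q-1$. Since $\|Du\|_q$ is finite, it is at most $2K$, uniformly in $\rho$.

As $\rho\to0$, the weight $W$ increases to $\max\{1,\zeta(x)/|h|\}^\beta$, and $\zeta\ge r/2$ for $|x-x_0|<r/2$. By monotone convergence,
\[
 \int_{x_0-r/2}^{x_0+r/2}\int_\R\frac{|u(x+h)-u(x)|^q}{|h|^{2+\beta}}\,dh\,dx<\infty .
\]
Thus $u\in W^{\frac{1+\beta}q,q}((x_0-\frac r2,x_0+\frac r2))$. \qed

\end{document}
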